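\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rough}{Rough Version of the Theorem}
\theoremstyle{definition}
\newtheorem*{conventions}{Basic Conventions}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\on}{\operatorname}
\newcommand{\shift}{\mathsf{shift}}
\newcommand{\KN}{\mathsf{KN}}
\newcommand{\Dmod}{(\D,G,c)\text{-}\mathrm{mod}}

\begin{document}

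\title[A Short Proof of the McGerty--Nevins Vanishing Theorem]{Subprincipal Symbols and a Short Proof of the McGerty--Nevins Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty and Nevins proved that a twisted equivariant $\D$-module with unstable singular support has no invariant sections, provided the twist avoids an explicit set determined by the Kirwan--Ness strata. We give a short proof, with the same excluded set. It evaluates one subprincipal symbol in two ways, in the local ring of a single point of the cotangent bundle. It needs no deformation quantization modules, no symplectic charts and no form of Kashiwara's equivalence.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}
Spherical Cherednik algebras, hypertoric enveloping algebras and quantized quiver varieties all arise by quantum Hamiltonian reduction of differential operators on a variety $W$ with an action of a reductive group $G$. The reduction depends on a character $c$ of $\fg=\on{Lie}(G)$. To localize modules over such an algebra in the manner of Beilinson and Bernstein, as in \cite{KR}, one must know for which $c$ the functor of global sections is exact. McGerty and Nevins \cite{MN} obtained a computable sufficient condition from the following vanishing theorem.

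\begin{rough}
If $c(\beta)$ avoids an explicit translate of a submonoid of $\Z_{\geq 0}$ for each Kirwan--Ness 1-parameter subgroup $\beta$, then a $c$-twisted equivariant $\D$-module with unstable singular support has no nonzero invariant section.
\end{rough}

Their proof builds a quantized model of a neighborhood of each unstable stratum. We show that the theorem already follows from the two leading terms of the operators that annihilate an invariant section.

\subsection{Precise Statement of Results}\label{sec:statement}
We work in the setting of \cite[Section 1.2]{MN}.\footnote{Numbered references to \cite{MN} are to the arXiv version of December 2013. There $W$ is also assumed quasiprojective, which we do not need.} A connected reductive group $G$ acts on a smooth connected complex variety $W$, and $W$ carries a nowhere vanishing top form on which $G$ acts by a character $\gamma$. Put $X=T^*W$, with moment map $\mu\colon X\to\fg^*$. For a character $c\colon\fg\to\C$ and $\xi\in\fg$ set
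\[
\mu^{\on{can}}_c(\xi)=\widetilde{\xi}+\tfrac12 d\gamma(\xi)+c(\xi)\in\D(W),
\]
where $\widetilde\xi$ is the vector field by which $\xi$ acts on functions. The category $\Dmod$ consists of the weakly $G$-equivariant quasicoherent $\D_W$-modules on which the derivative of the $G$-action is given by $\mu^{\on{can}}_c$. Its object $M_c=\D_W/\D_W\,\mu^{\on{can}}_c(\fg)$ represents the functor $M\mapsto\Gamma(W,M)^G$.

Fix a character $\chi\colon G\to\Gm$, and let
\[
A_n=\{f\in\C[X] \mid f(gx)=\chi(g)^nf(x)\text{ for all } g\in G,\ x\in X\}.
\]
The unstable locus $X^{uns}$ is the common zero set of the $A_n$ with $n>0$, and $X^{ss}$ is its complement. A 1-parameter subgroup $\beta$ of $G$ determines a parabolic subgroup $P_\beta$ and a unipotent subgroup $U^-$. Their Lie algebras are the sums of the nonnegative and of the negative $\beta$-weight spaces in $\fg$, respectively. We write $\fn^-=\on{Lie}(U^-)$.

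We assume that $X$ has a Kirwan--Ness (KN) stratification in the sense of \cite[Definition 4.1]{MN}; see also \cite{Kirwan}. Only the following parts of that definition will be used.
\begin{enumerate}
\item[(KN1)] $X^{uns}$ is the disjoint union of locally closed subvarieties $S_\beta$, indexed by a finite partially ordered set of 1-parameter subgroups, and $\overline{S}_\beta\subseteq\bigcup_{\beta'\geq\beta}S_{\beta'}$.
\item[(KN2)] For each $\beta$ there is an open subset $Z_\beta^{ss}$ of the $\beta$-fixed locus of $X$ such that
$Y_\beta^{ss}=\{x\mid \lim_{t\to0}\beta(t)x\in Z_\beta^{ss}\}$
is a $P_\beta$-stable subvariety, the limit map makes $Y_\beta^{ss}$ an affine bundle over $Z_\beta^{ss}$, and the action map $G\times_{P_\beta}Y_\beta^{ss}\to S_\beta$ is an isomorphism.
\end{enumerate}
Let $\KN$ be the set of those $\beta$ for which $S_\beta\cap\mu^{-1}(0)$ contains a nonempty coisotropic subvariety of $X$.

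For $z\in Z_\beta^{ss}$, let $I(\beta,z)\subseteq\Z_{\geq0}$ be the additive monoid generated by the absolute values of the $\beta$-weights on the normal space to $S_\beta$ at $z$. Put
\[
\shift(\beta,z)=\on{wt}_{\fn^-}(\beta)+\tfrac14\on{abs-wt}_z(\beta).
\]
Here $\on{wt}_{\fn^-}(\beta)$ is the sum of the $\beta$-weights on $\fn^-$, and $\on{abs-wt}_z(\beta)$ is the sum of the absolute values of the $\beta$-weights on $T_zX$, or equivalently on the normal space to $Z_\beta^{ss}$. These data depend only on the connected component of $Z_\beta^{ss}$ containing $z$.

Singular support is taken with respect to the order filtration. When $W$ is a representation, one may instead use the filtration defined by any contracting linear $\Gm$-action on $X$ that commutes with $G$ \cite[Section 2.4]{MN}. The singular support of a quasicoherent module is the union of those of its coherent submodules.

When $W$ is affine, put $M_c(\chi^\ell)=M_{c-\ell d\chi}\otimes\chi^\ell\in\Dmod$, and consider the evaluation map
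\[
\on{ev}_\ell\colon M_c(\chi^\ell)\otimes\on{Hom}_{(\D,G,c)}\big(M_c(\chi^\ell),M_c\big)\longrightarrow M_c .
\]
Let $e$ be the least positive integer such that $\chi^e$ is trivial on the stabilizer of every point of $\mu^{-1}(0)\cap X^{ss}$. It exists because $\chi^n$ is trivial on the stabilizer of any point where some $f\in A_n$ is nonzero, and finitely many such open sets cover $X^{ss}$. If the stabilizers in question are connected, for instance trivial, then $e=1$.

\begin{thm}[{\cite[Theorem 1.1]{MN}}]\label{thm:main}
Assume that
\begin{equation}\label{eq:condition}
c(\beta)\notin\shift(\beta,z)+I(\beta,z)\qquad\text{for all $\beta\in\KN$ and $z\in Z_\beta^{ss}$.}
\end{equation}
\begin{enumerate}
\item[(i)] We have $\on{Hom}_{(\D,G,c)}(M_c,M)=0$ whenever $M\in\Dmod$ satisfies $SS(M)\subseteq X^{uns}$.
\item[(ii)] Let $W$ be affine, and let $\ell\ll0$ be divisible by $e$. Then $\on{ev}_\ell$ restricts to a split surjection $M_c(\chi^\ell)\otimes V_\ell\to M_c$ in $\Dmod$, for some finite-dimensional subspace $V_\ell$ of $\on{Hom}_{(\D,G,c)}(M_c(\chi^\ell),M_c)$. The same conclusion holds for any integer $\ell$ such that $SS(\on{coker}\on{ev}_\ell)\subseteq X^{uns}$.
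\end{enumerate}
\end{thm}

If $W$ is a representation with weights $\alpha_1,\dots,\alpha_d$, then $\frac14\on{abs-wt}_z(\beta)=\frac12\sum_i|\alpha_i(\beta)|$, and we recover \cite[Theorem 1.2]{MN}. The passage from Theorem \ref{thm:main} to exactness of global sections is explained in \cite[Sections 7.3 and 7.4]{MN}.

\begin{remark}\label{rem:divisible}
In \cite{MN}, part (ii) is stated for every $\ell\ll0$, and the proof takes for granted that $\on{coker}\on{ev}_\ell$ then has unstable singular support. This is correct when $e=1$. In general ``$\ell\ll0$'' must be read as including a divisibility condition: Example \ref{ex:divisible} shows that the assertion is otherwise false. The support condition is plainly necessary for surjectivity, so the last sentence of (ii) covers every $\ell$ for which the conclusion is true.
\end{remark}

\subsection{Methods}
The proof in \cite[Sections 3, 5 and 6]{MN} first treats a linear action of $\Gm$, by a partial Fourier transform and Kashiwara's equivalence. It then constructs \'etale symplectic charts along a stratum, quantizes them, compares quantum comoment maps through a bimodule, and transports a split surjection from the linear model to modules over the deformation quantization. The same charts are used in \cite{MNMorse}, and \cite{MN} suggests the methods of \cite{BDMN} as a possible alternative. Exactness theorems under different hypotheses appear in \cite{BPW} and \cite{Losev}. We know of no other proof of Theorem \ref{thm:main}.

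Our argument has three steps. Let $m$ be an invariant section, and let $J$ be the ideal of symbols of operators that kill $m$, localized at a suitable point $z\in Z_\beta^{ss}$.
\begin{enumerate}
\item The subprincipal symbol gives a map $\psi$ on $J$ that obeys a Leibniz rule and sends the Hamiltonian $h$ of $\beta$ to $c(\beta)$. This is the only computation with noncommuting operators.
\item We write $h=\sum x_iy_i$, where the $x_i$ are the equations of $S_\beta$ together with the components of the moment map of $U^-$. The weights of the $x_i$ add up to $2\,\shift(\beta,z)$.
\item We find a function $v\notin J+(y_1,y_2,\dots)$ with $x_iv\in J$ for all $i$. Applying $\psi$ to both sides of $v\cdot h=\sum y_i\cdot(x_iv)$ then determines $c(\beta)$.
\end{enumerate}

Several of the ideas are borrowed. From \cite{MN}, which follows Teleman \cite{Teleman}, we keep the plan of working on a lowest stratum that meets the support. The use of a transversal to the $U^-$-orbits, the restriction to $\KN$ by involutivity, and the deduction of (ii) from (i) are also from \cite{MN}. The subprincipal symbol is classical \cite{DH}. An operator with the Leibniz rule of $\psi$ is used by Baranovsky and Ginzburg \cite[Section 2.3]{BG} to describe first-order deformations of a smooth coisotropic subvariety; our $J$ is typically not reduced. Drawing conclusions about a nonreduced characteristic scheme from a first-order deformation goes back to Gabber \cite{Gabber}. Step (3) is akin to the computation of the order of a simple holonomic system in \cite{SKKO}.

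Section \ref{sec:prelim} carries out step (1). Section \ref{sec:geometry}, which is purely commutative, constructs the $x_i$, the $y_i$ and $v$. Section \ref{sec:proof} proves the theorem, and Section \ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}

\begin{conventions}
The ground field is $\C$. The group acts on functions by $(g\cdot f)(x)=f(g^{-1}x)$. We use the same letter for a 1-parameter subgroup $\beta$ and for $d\beta(1)\in\fg$. Until Section \ref{sec:filtrations} we use only the order filtration $F_\bullet\D$.
\end{conventions}

\subsection{Symbols and Moment Maps}
Write $\sigma_n\colon F_n\D\to\on{gr}_n\D$ for the principal symbol. The Poisson bracket on $X$ is normalized by $\{\sigma_j(Q),\sigma_n(P)\}=\sigma_{j+n-1}([Q,P])$. The components $\mu_\xi=\sigma_1(\widetilde\xi)$ of the moment map satisfy
\begin{equation}\label{eq:moment}
\{\mu_\xi,f\}=\xi\cdot f,\qquad \mu_{\on{Ad}(g)\xi}(gx)=\mu_\xi(x).
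\end{equation}

Apart from textbook commutative algebra and invariant theory, we use three standard theorems.
\begin{itemize}
\item A smooth variety with a $\Gm$-action is covered by $\Gm$-stable affine open sets \cite{Sumihiro}.
\item At a fixed point $z$ of such a variety, the attracting set of the fixed component through $z$ is smooth, and its tangent space is the sum of the nonnegative weight spaces \cite[Theorem 4.1]{BB}.
\item The singular support of a coherent $\D_W$-module is coisotropic \cite{Gabber}. This is used only to confine \eqref{eq:condition} to $\beta\in\KN$.
\end{itemize}

\subsection{The Subprincipal Symbol}
The volume form on $W$ defines the formal transpose $P\mapsto P^t$. This is the anti-automorphism of $\D_W$ that fixes functions and sends a vector field $\theta$ to $-\theta-\on{div}\theta$. For $P\in F_n\D$, the operator $P'=(-1)^nP^t$ has the same principal symbol as $P$, so we may set
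\[
s_n(P)=\tfrac12\,\sigma_{n-1}(P-P').
\]
For $Q\in F_j\D$ and $P\in F_n\D$ we have
\begin{align}
s_n(P)&=\sigma_{n-1}(P)\qquad\text{if } P\in F_{n-1}\D,\label{eq:s1}\\
s_1\big(\mu^{\on{can}}_c(\xi)\big)&=c(\xi),\label{eq:s2}\\
s_{j+n}(QP)&=s_j(Q)\sigma_n(P)+\sigma_j(Q)s_n(P)+\tfrac12\{\sigma_j(Q),\sigma_n(P)\}.\label{eq:s3}
\end{align}
Indeed, in \eqref{eq:s1} we have $\sigma_{n-1}(P')=-\sigma_{n-1}(P)$. Formula \eqref{eq:s2} holds because $\on{div}\widetilde\xi=d\gamma(\xi)$. Formula \eqref{eq:s3} follows from
\[
QP-P'Q'=(Q-Q')P+Q'(P-P')+[Q',P'].
\]

\subsection{The Symbol Ideal of an Invariant Section}\label{sec:ideal}
Let $M\in\Dmod$ and $m\in\Gamma(W,M)^G$. The left ideal $\on{Ann}(m)\subseteq\D_W$ is $G$-stable and contains $\mu^{\on{can}}_c(\fg)$. Hence $\on{gr}\on{Ann}(m)$ defines a $G$-stable ideal sheaf $\cJ\subseteq\cO_X$ that contains every $\mu_\xi$. Its zero set is $SS(\D_Wm)$.

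\begin{lemma}\label{lem:psi}
Let $z\in X$, $\cO=\cO_{X,z}$ and $J=\cJ_z$. There is a $\C$-linear map $\psi\colon J\to\cO/J$ such that
\begin{equation}\label{eq:psi}
\psi(af)=a\,\psi(f)+\tfrac12\{a,f\},\qquad \psi(\mu_\xi)=c(\xi)
\end{equation}
for all $a\in\cO$, $f\in J$ and $\xi\in\fg$.
\end{lemma}

\begin{proof}
Choose an affine open $W^\circ\subseteq W$ with $z\in T^*W^\circ$. Let $R=\C[T^*W^\circ]$, and let $J^\circ\subseteq R$ be the ideal of sections of $\cJ$. An element $f\in J^\circ$ that is homogeneous of degree $n$ along the fibers equals $\sigma_n(P)$ for some $P\in F_n\D(W^\circ)$ with $Pm=0$. Put $\psi(f)=s_n(P)\in R/J^\circ$. By \eqref{eq:s1} this is independent of the choice of $P$. Extend $\psi$ linearly to $J^\circ$. Then \eqref{eq:s2} and \eqref{eq:s3} give \eqref{eq:psi} for $a\in R$ and $f\in J^\circ$.

To localize, put $\Psi(a,f)=a\psi(f)+\frac12\{a,f\}\in\cO/J$ for $a\in\cO$ and $f\in J^\circ$. For $b\in R$ we find $\Psi(a,bf)-\Psi(ab,f)=\frac12f\{a,b\}$, which is zero in $\cO/J$. So $\Psi$ descends to $\cO\otimes_RJ^\circ=J$, where it extends $\psi$. For $a,b\in\cO$, the difference $a\Psi(b,f)+\frac12\{a,bf\}-\Psi(ab,f)$ is again $\frac12f\{a,b\}$. Hence the extension satisfies \eqref{eq:psi}.
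\end{proof}

\section{Equivariant Geometry at a Fixed Point of a KN Stratum}\label{sec:geometry}

Fix a stratum $S=S_\beta$ and a point $z\in Z_\beta^{ss}$. Write $Y=Y_\beta^{ss}$ and $h=\mu_\beta$, and let $\fm$ be the maximal ideal of $\cO=\cO_{X,z}$. A function $f$ on a $\beta$-stable neighborhood of $z$ has \emph{weight} $w$ if $\beta(t)\cdot f=t^wf$. In that case $\{h,f\}=wf$, and $f(z)=0$ unless $w=0$.

Split $T_zX=T_-\oplus T_0\oplus T_+$ according to the sign of the $\beta$-weights, and let $r=\dim T_-$. The symplectic form makes $T_+$ dual to $T_-$. By (KN2), the action map $U^-\times Y\to S$ is an open immersion. So $S$ is smooth at $z$, the infinitesimal action embeds $\fn^-$ in $T_-$ preserving weights, and
\begin{equation}\label{eq:tangent}
T_zS=\fn^-\oplus T_0\oplus T_+ .
\end{equation}

\subsection{Factoring the Hamiltonian}
Let $\on{Spec}R$ be a $\beta$-stable affine neighborhood of $z$, so that $R$ is graded by weight. The ideal of $\overline S$ in $R$ is graded. We can therefore choose weight vectors $x_1,\dots,x_p$ in it whose differentials at $z$ form a basis of the conormal space of $S$. They generate the ideal of $S$ in $\cO$. By \eqref{eq:tangent}, $p=r-\dim\fn^-$. Choose a weight basis $\xi_{p+1},\dots,\xi_r$ of $\fn^-$, and put $x_i=\mu_{\xi_i}$ for $p<i\leq r$.

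Let $w_i$ be the weight of $x_i$. The weights $w_1,\dots,w_p$ are those of $(T_-/\fn^-)^*$. They are positive, they generate $I(\beta,z)$, and their sum is $\frac12\on{abs-wt}_z(\beta)+\on{wt}_{\fn^-}(\beta)$. The weights $w_{p+1},\dots,w_r$ are those of $\fn^-$, and are negative. Thus
\begin{equation}\label{eq:shift}
\tfrac12\sum_{i=1}^r w_i=\shift(\beta,z).
\end{equation}

\begin{lemma}\label{lem:factor}
There are functions $y_1,\dots,y_r\in\fm$, with $y_i$ of weight $-w_i$, such that
\[
h=\sum_{i=1}^r x_iy_i\qquad\text{and}\qquad\{y_i,x_j\}(z)=w_j\,\delta_{ij}.
\]
The classes of the $x_i$ and the $y_i$ form a basis of the sum of the nonzero weight spaces of $\fm/\fm^2$.
\end{lemma}

\begin{proof}
The differentials of $x_{p+1},\dots,x_r$ at $z$ are independent, by \eqref{eq:moment} and the injectivity of $\fn^-\to T_zX$. Their weights differ in sign from those of $x_1,\dots,x_p$. So $dx_1,\dots,dx_r$ are independent at $z$, and $(x_1,\dots,x_r)$ is a prime ideal of $\cO$.

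We claim that this ideal contains $h$. A $\beta$-fixed point of $X$ lies over a zero of $\widetilde\beta$, so $h$ vanishes on $Z_\beta^{ss}$. Being $\beta$-invariant, $h$ then vanishes on $Y$. Near $z$, a common zero of the $x_i$ has the form $u\eta$ with $u\in U^-$ and $\eta\in Y$, and $\mu(u\eta)$ vanishes on $\fn^-$. Since $\on{Ad}(u)\beta-\beta\in\fn^-$, we get
\[
h(u\eta)=\mu_{\on{Ad}(u)\beta}(u\eta)=h(\eta)=0 .
\]
The claim follows from the Nullstellensatz.

Thus $bh=\sum x_ia_i$ for some $a_i,b\in R$ with $b(z)\neq0$. Taking the weight zero part of this equation, we may assume that $b$ has weight $0$ and $a_i$ has weight $-w_i$; this does not change $b(z)$. Put $y_i=a_i/b$. Then $h=\sum x_iy_i$, and so
\begin{equation}\label{eq:bracket}
\{h,f\}=\sum_i x_i\{y_i,f\}+\sum_i y_i\{x_i,f\}\qquad(f\in\cO).
\end{equation}
The image of $\{h,-\}$ on $\fm/\fm^2$ is the sum of the nonzero weight spaces, which has dimension $2r$. By \eqref{eq:bracket} it lies in the span of the $2r$ classes of the $x_i$ and $y_i$, so these classes are a basis of it. Now take $f=x_j$ in \eqref{eq:bracket} and compare coefficients of $x_i$ in $\fm/\fm^2$.
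\end{proof}

\subsection{An Element of Top Weight}

\begin{lemma}\label{lem:top}
Let $\cJ\subseteq\cO_X$ be a $G$-stable ideal sheaf that contains every $\mu_\xi$. Suppose that its zero set contains $z$ and, near $z$, is contained in $S$. Put $J=\cJ_z$ and $\fb=J+(y_1,\dots,y_r)$. Then there are $v\in\cO$ and $k\in I(\beta,z)$ such that
\[
v\notin\fb,\qquad \{h,v\}\equiv kv \pmod{\fb},\qquad x_iv\in J\quad(1\leq i\leq r).
\]
\end{lemma}

\begin{proof}
Let $\fa=(y_{p+1},\dots,y_r)$ and $B=\cO/(J+\fa)$. Then $B\neq0$, and $x_1,\dots,x_p$ are nilpotent in $B$ by the hypothesis on the zero set. So the monomials in $x_1,\dots,x_p$ that are nonzero in $B$ form a finite set containing $1$. Choose one of them, $v_0$, of largest weight $k$. Then $k\in I(\beta,z)$ and
\begin{equation}\label{eq:v0}
v_0K\subseteq J+\fa,\qquad\text{where } K=(x_1,\dots,x_p).
\end{equation}

We first show that $v_0\notin\fb$. By Krull's intersection theorem, $v_0$ is nonzero in $B/\fm^nB$ for some $n$. This algebra is graded by weight. By Lemma \ref{lem:factor} it is generated by $x_1,\dots,x_p$ together with elements of weight $\leq0$, because the $y_i$ of positive weight lie in $\fa$. Hence all its weights are at most $k$. The image of $\fb$ in it is generated by $y_1,\dots,y_p$, which have negative weights. So that image has only weights less than $k$, and it does not contain $v_0$.

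Next we correct $v_0$ by an element of $\fa$, so as to remove $\fa$ from \eqref{eq:v0}. Near $z$, the ideal $\fa$ defines a smooth subvariety $\Sigma$ of codimension $\dim U^-$. For $i,j>p$ we have $(\xi_j\cdot y_i)(z)=\{x_j,y_i\}(z)=-w_j\delta_{ij}$. Therefore the action map $\on{act}\colon U^-\times\Sigma\to X$ is \'etale, and in particular flat, at $(1,z)$. Let $\on{pr}\colon U^-\times\Sigma\to\Sigma\subseteq X$ be the projection. For an ideal $L\subseteq\cO$, write $\on{act}^*L$ and $\on{pr}^*L$ for the ideals generated by its pullbacks in the local ring at $(1,z)$. These agree when $L$ is the stalk of a $U^-$-stable ideal sheaf, as $J$ and $K$ are. Since $\on{pr}^*\fa=0$, \eqref{eq:v0} gives
\[
\on{pr}^*v_0\in(\on{pr}^*J:\on{pr}^*K)=(\on{act}^*J:\on{act}^*K)=\on{act}^*(J:K).
\]
The last equality holds because quotients of ideals in a noetherian ring commute with flat extension \cite[Theorem 7.4]{Matsumura}. Restricting to $\{1\}\times\Sigma$, we obtain $v_0\in(J:K)+\fa$.

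Choose $v\in(J:K)$ with $v\equiv v_0\pmod{\fa}$. Then $v\notin\fb$. We have $x_iv\in J$ for $i\leq p$ by the choice of $v$, and for $i>p$ because $x_i\in J$. Finally, $\{h,-\}$ preserves $\fa$, which is generated by weight vectors. Hence $\{h,v\}\equiv kv_0\equiv kv\pmod{\fa}$.
\end{proof}

\section{Vanishing and Split Surjections}\label{sec:proof}

\subsection{Vanishing}
\begin{proof}[Proof of Theorem \ref{thm:main}(i) for the order filtration]
Suppose that $SS(M)\subseteq X^{uns}$ and that $M$ has an invariant section $m\neq0$. Let $\cJ$ be its symbol ideal, as in Section \ref{sec:ideal}. The zero set $V=SS(\D_Wm)$ of $\cJ$ is a nonempty, closed, $G$-stable, coisotropic subset of $X^{uns}\cap\mu^{-1}(0)$.

Choose $\beta$ minimal among the labels of the strata that meet $V$. By (KN1), $S_\beta$ is disjoint from the closure of every other such stratum, so $V\cap S_\beta$ is open in $V$. In particular $V\cap S_\beta$ is coisotropic, and $\beta\in\KN$. Being $G$-stable, $V$ meets $Y_\beta^{ss}$. Being also closed, it contains a point $z\in Z_\beta^{ss}$. Near $z$ we have $V\subseteq S_\beta$.

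At this point $z$, take $\psi$ from Lemma \ref{lem:psi}, the factorization $h=\sum x_iy_i$ from Lemma \ref{lem:factor}, and $v$, $k$ and $\fb$ from Lemma \ref{lem:top}. We compute $\psi(vh)$ modulo $\fb$ in two ways. First, since $h\in J$,
\[
\psi(vh)=c(\beta)\,v+\tfrac12\{v,h\}\equiv\big(c(\beta)-\tfrac12k\big)v .
\]
Second, since $x_iv\in J$ and $y_i\in\fb$,
\begin{align*}
\psi(vh)=\sum_i\psi(y_i\cdot x_iv)&\equiv\tfrac12\sum_i\{y_i,x_iv\}\\
&=\tfrac12\sum_i\{y_i,x_i\}\,v+\tfrac12\sum_ix_i\{y_i,v\}\\
&\equiv\Big(\tfrac12\sum_i\{y_i,x_i\}+\tfrac12k\Big)v .
\end{align*}
The last step uses \eqref{eq:bracket}, which gives $\sum_i x_i\{y_i,v\}\equiv\{h,v\}\equiv kv$. Subtracting, we find
\[
\Big(c(\beta)-k-\tfrac12\sum_i\{y_i,x_i\}\Big)\,v\in\fb .
\]
As $v\notin\fb$, the factor in parentheses is not a unit of $\cO$, so it vanishes at $z$. By Lemma \ref{lem:factor} and \eqref{eq:shift}, this says that
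\[
c(\beta)=\tfrac12\sum_iw_i+k\in\shift(\beta,z)+I(\beta,z),
\]
contrary to \eqref{eq:condition}.
\end{proof}

\subsection{Other Filtrations}\label{sec:filtrations}
For the rest of Section \ref{sec:proof}, $W$ is affine and $\D=\D(W)$. For a rational $G$-module $N$, write $N^{\chi^\ell}$ for the subspace on which $G$ acts by $\chi^\ell$. Thus $A_n=\C[X]^{\chi^{-n}}$. Each filtration of $\D$ allowed in Section \ref{sec:statement} is nonnegative, exhaustive and $G$-stable, with $\on{gr}\D=\C[X]$ as $G$-algebras. The following lemma shows that the condition $SS(\D m)\subseteq X^{uns}$ is the same for all of them. Applying the case already proved to $\D m$ then completes the proof of part (i).

\begin{lemma}
Let $M\in\Dmod$ and $m\in M^G$. For any of these filtrations, $SS(\D m)\subseteq X^{uns}$ if and only if $(\D m)^{\chi^{-n}}=0$ for all $n\gg0$.
\end{lemma}

\begin{proof}
Let $J=\on{gr}\on{Ann}(m)\subseteq\C[X]$. Its zero set lies in $X^{uns}$ if and only if every element of every $A_n$ with $n>0$ is nilpotent modulo $J$. The algebra $\bigoplus_{n\geq0}A_n$ is finitely generated, being the ring of invariants for an action of $G$ on $X\times\mathbb{A}^1$. So the condition is equivalent to $A_n\subseteq J$ for all $n\gg0$. As $G$ is reductive, $(\D m)^{\chi^{-n}}\cong(\C[X]/J)^{\chi^{-n}}=A_n/(A_n\cap J)$.
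\end{proof}

\subsection{Split Surjections}
We need a standard fact of invariant theory, whose proof we include.

\begin{lemma}\label{lem:git}
If $n\gg0$ is divisible by $e$, the elements of $A_n$ have no common zero on $\mu^{-1}(0)\cap X^{ss}$.
\end{lemma}

\begin{proof}
Let $x\in\mu^{-1}(0)\cap X^{ss}$. Choose $f\in A_d$ with $f(x)\neq0$, where $d$ is a positive multiple of $e$. The closure of $Gx$ in the affine variety $X_f$ contains a closed orbit $Gx'$, and $x'\in\mu^{-1}(0)\cap X^{ss}$. By the definition of $e$, the rule $gx'\mapsto\chi(g)^e$ defines a regular function on $Gx'$. By reductivity it extends to a function $f_1$ on $X_f$ that transforms in the same way under $G$. We have $f_1(x)\neq0$, since otherwise $f_1$ would vanish on the closure of $Gx$.

For some $N\geq 0$ we have $f^Nf_1\in A_{Nd+e}$. Since $\gcd(d,Nd+e)=e$, every large multiple $n$ of $e$ is the degree of a monomial in $f$ and $f^Nf_1$. These monomials have no zero on the neighborhood $\{f_1\neq0\}\subseteq X_f$ of $x$. Finitely many such neighborhoods cover $\mu^{-1}(0)\cap X^{ss}$.
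\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Evaluation at the generator of $M_c(\chi^\ell)$ identifies $\on{Hom}_{(\D,G,c)}(M_c(\chi^\ell),M_c)$ with $(M_c)^{\chi^\ell}$. Hence $C=\on{coker}\on{ev}_\ell$ is generated by an invariant vector that is killed by $\mu^{\on{can}}_c(\fg)$ and by $\D^{\chi^\ell}$. By reductivity $\on{gr}(\D^{\chi^\ell})=A_{-\ell}$, so $SS(C)$ lies in $\mu^{-1}(0)$ and in the zero set of $A_{-\ell}$. If $\ell\ll0$ is divisible by $e$, Lemma \ref{lem:git} gives $SS(C)\subseteq X^{uns}$.

Now let $\ell$ be any integer with $SS(C)\subseteq X^{uns}$. By part (i), the invariant generator of $C$ is zero. So $1\in M_c$ lies in the image of $M_c(\chi^\ell)\otimes V_\ell$ for some finite-dimensional $V_\ell$. By reductivity, $1$ has a $G$-invariant preimage there. This preimage defines a morphism $M_c\to M_c(\chi^\ell)\otimes V_\ell$ that is a right inverse to the evaluation map.
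\end{proof}

\section{Examples}\label{sec:examples}

The first example shows what the element $v$ is in the simplest case.

\begin{example}
Let $G=\Gm$ act on $W=\mathbb{A}^1$ by scaling, with $\chi(t)=t$. Let $x$ be the coordinate on $W$ and $y=\sigma_1(\partial_x)$. The only unstable stratum is $\{x=0\}$, with $\beta(t)=t^{-1}$ and $h=xy$. Condition \eqref{eq:condition} reads $c(\beta)\notin\frac12+\Z_{\geq0}$.

Let $\delta$ be the generator of $\D/\D x$. The section $m=\partial_x^k\delta$ is killed by $x\partial_x+k+1$, which equals $\mu^{\on{can}}_c(\beta)$ when $c(\beta)=\frac12+k$. So vanishing fails at every excluded value. The symbol ideal of $m$ is $(xy,x^{k+1})$, and Lemma \ref{lem:top} produces $v=x^k$.
\end{example}

The second example justifies Remark \ref{rem:divisible}.

\begin{example}\label{ex:divisible}
Let $G=\on{GL}_2$, $\chi=\det$, $H=\{\on{diag}(\pm1,1)\}$ and $W=G/H$. Then $W$ is smooth and affine, the action is effective, and a bi-invariant volume form on $G$ descends to $W$. The function $\det^2$ descends to a nowhere vanishing element of $A_2$. So $X^{uns}$ is empty and \eqref{eq:condition} is vacuous.

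Take $c=0$. The vector fields $\widetilde\xi$ span the tangent bundle, so $M_0=\C[W]=\C[G]^H$. The space $\C[G]^{\chi^\ell}$ is spanned by $\det^{-\ell}$, which is not right $H$-invariant when $\ell$ is odd. Hence $\on{Hom}_{(\D,G,0)}(M_0(\chi^\ell),M_0)=0$ for all odd $\ell$, and $\on{ev}_\ell$ is not surjective. Here $e=2$.
\end{example}

\begin{thebibliography}{BDMN}

\bibitem[BG]{BG} V. Baranovsky and V. Ginzburg, \emph{Gerstenhaber-Batalin-Vilkoviski structures on coisotropic intersections}, Math. Res. Lett. \textbf{17} (2010), 211--229; arXiv:0907.0037.

\bibitem[BDMN]{BDMN} G. Bellamy, C. Dodd, K. McGerty and T. Nevins, \emph{Categorical cell decomposition of quantized symplectic algebraic varieties}, Geom. Topol. \textbf{21} (2017), 2601--2681; arXiv:1311.6804.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

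\bibitem[BPW]{BPW} T. Braden, N. Proudfoot and B. Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque \textbf{384} (2016), 1--73; arXiv:1208.3863.

\bibitem[DH]{DH} J. J. Duistermaat and L. H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem[Ga]{Gabber} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[KR]{KR} M. Kashiwara and R. Rouquier, \emph{Microlocalization of rational Cherednik algebras}, Duke Math. J. \textbf{144} (2008), 525--573.

\bibitem[Ki]{Kirwan} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[Lo]{Losev} I. Losev, \emph{Localization theorems for quantized symplectic resolutions}, arXiv:2103.11193.

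\bibitem[Ma]{Matsumura} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[MN1]{MN} K. McGerty and T. Nevins, \emph{Compatibility of $t$-structures for quantum symplectic resolutions}, Duke Math. J. \textbf{165} (2016), 2529--2585; arXiv:1312.7180.

\bibitem[MN2]{MNMorse} K. McGerty and T. Nevins, \emph{Morse decomposition for $\D$-module categories on stacks}, arXiv:1402.7365.

\bibitem[SKKO]{SKKO} M. Sato, M. Kashiwara, T. Kimura and T. Oshima, \emph{Micro-local analysis of prehomogeneous vector spaces}, Invent. Math. \textbf{62} (1980), 117--179.

\bibitem[Su]{Sumihiro} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Te]{Teleman} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.

\end{thebibliography}

\end{document}
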